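\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cl}{Cl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\title[Artin induction and $K$-theory of discrete groups]
{Artin induction and the $K$-theory\\ of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete group of finite virtual cohomological dimension
with finitely many conjugacy classes of elements of $p$-power order. We give
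a short proof of Adem's exact sequence for $K_p^*(B\Gamma)\otimes\C_p$. It
uses no equivariant $K$-theory, no completion theorem, and no finiteness
condition on centralizers. We also show that the representation ring in the
original statement can have smaller rank than was asserted, and we determine
exactly how this affects the sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group of finite virtual cohomological dimension,
for instance an arithmetic group or a mapping class group. Extending Atiyah's
work on finite groups \cite{At}, Adem \cite[Theorem 2.1]{A2} described
$K_p^*(B\Gamma)\otimes\C_p$ as an extension of a reduced representation ring
by terms coming from the centralizers of the elements of $p$-power order.
The proofs known to us all pass through a substantial theorem on finite
groups. Adem \cite{A1,A2,A3} decomposes the equivariant $K$-theory of a finite
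group action and then applies the Atiyah--Segal completion theorem. L\"uck
\cite{L} combines the completion theorem with pro-modules and an equivariant
Chern character. L\"uck, Patchkoria and Schwede \cite{LPS} build on the
character theorem of Hopkins, Kuhn and Ravenel \cite{HKR}, which is proved by
descent along flag bundles to abelian subgroups. (The papers \cite{L,LPS}
also treat groups that are not virtually torsion-free, which we do not.)

In this note we prove Adem's theorem directly. Apart from the cohomology
axioms, we need two facts about $K$-theory: vector bundles can be pushed
forward along finite coverings, and the Gysin sequence computes the
$K$-theory of a lens space. The point is that Artin's formula for the
constant function $1$ on a finite group, formula \eqref{artin} below, is
already an identity in the $K$-theory of the Borel construction. It yields
both the injectivity and the surjectivity of the character map. So nothing
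has to be completed, the case of finite groups is a consequence rather than
an input, and no complex needs to be of finite type.

The ingredients are old. Splitting \emph{equivariant} $K$-theory by
idempotents attached to cyclic subgroups goes back to Segal's localization
theorem \cite{Se} and to tom Dieck \cite[\S7.7]{D}; see also \cite{K,V,TV}.
Induction theorems for Borel theories appear in \cite{HKR,MNN}. Our character
map is that of \cite{HKR}, and for finite complexes Proposition~\ref{fixed}
is the height one case of \cite[Theorem C]{HKR}. What we contribute is the
shorter route, obtained by running the idempotent argument on the Borel
construction itself.

One point in the statement needs care. In \cite[\S1]{A2} the reduced
representation ring is asserted to have rank equal to the number of conjugacy
classes of elements of $p$-power order. With the definition printed there,
this can fail, and the exact sequence fails with it (Examples~\ref{ex1}
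and~\ref{ex2}). We therefore prove the theorem for the ring of compatible
virtual representations of finite $p$-subgroups, which always has the
asserted rank. We then deduce the exact sequence for the printed ring, for
every $\Gamma$. It is the sequence of \cite{A2} whenever that sequence is
correct. These comments concern the announcement \cite{A2}; we make no claim
about the formulation in \cite{A3}.

\section{Two reduced representation rings for $\Gamma$}

Fix a prime $p$. Let $T\subseteq\Gamma$ be the set of elements of $p$-power
order, including $1$, and let $\FF(p)$ be the family of finite $p$-subgroups.
Our only hypotheses are that $\operatorname{vcd}\Gamma<\infty$ and that $T$
consists of a finite number $n_p$ of conjugacy classes. Choose a torsion-free
normal subgroup $\Gamma'$ of finite index $N$, and put $G=\Gamma/\Gamma'$.
Every finite subgroup of $\Gamma$ embeds in $G$. We regard character values
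as elements of $\C_p$, the completed algebraic closure of $\Q_p$, through a
fixed embedding of $\mathcal O=\Z[e^{2\pi i/N}]$.

\begin{definition}
Let $\overline R_{\FF(p)}(\Gamma)=\varprojlim_{S\in\FF(p)}R(S)$, the limit
being taken over inclusions and conjugations (compare \cite{LO}). This is the
ring of class functions on $T$ that restrict to a virtual character of each
$S\in\FF(p)$. Let $R_{\FF(p)}(\Gamma)$ be the subring generated by the
characters of finite-dimensional $\C\Gamma$-modules.
\end{definition}

Two modules are isomorphic over every $S\in\FF(p)$ exactly when their
characters agree on $T$. Hence $R_{\FF(p)}(\Gamma)$ is the Grothendieck ring
defined in \cite[\S1]{A2}. Write $\gamma\approx\delta$ if
$\gamma,\delta\in T$ have the same trace on every finite-dimensional
$\C\Gamma$-module, and let $r_p\le n_p$ be the number of $\approx$-classes.

\begin{proposition}\label{rings}
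The ring $\overline R_{\FF(p)}(\Gamma)\otimes\C_p$ is the ring of all class
functions $T\to\C_p$, and $R_{\FF(p)}(\Gamma)\otimes\C_p$ consists of those
that are constant on $\approx$-classes. The two rings thus have ranks $n_p$
and $r_p$.
\end{proposition}

\begin{proof}
By the orthogonality relations, $R(S)\otimes\mathcal O$ is a group of class
functions $S\to\mathcal O$ containing $N$ times every such function. As
$\mathcal O$ is free of finite rank, tensoring with it commutes with the
limit. Therefore
$N\mathcal O^{n_p}\subseteq\overline R_{\FF(p)}(\Gamma)\otimes\mathcal O
\subseteq\mathcal O^{n_p}$, which gives the first claim. For the second, a
unital algebra of functions on a finite set contains every function that is
constant on the classes of points which the algebra fails to separate.
\end{proof}

\begin{example}\label{ex1}
Let $p=2$ and
\[
\Gamma=\langle s,t,b\mid s^2=t^2=1,\ b(st)b^{-1}=(st)^2\rangle
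      =D_\infty *_{\langle a\rangle}P,
\]
where $a=st$, $D_\infty=\langle s,t\rangle$ is infinite dihedral, and
$P=\langle a,b\mid bab^{-1}=a^2\rangle$. Since $P$ is torsion-free, a
nontrivial element of finite order fixes exactly one vertex of the
Bass--Serre tree, and its conjugacy class and centralizer can be read off in
$D_\infty$. So the classes of finite order are those of $1$, $s$, $t$, and
$s$ and $t$ generate their own centralizers. The kernel $\Gamma'$ of the
character $s,t\mapsto-1$, $b\mapsto1$ is $P*_{\langle a\rangle}sPs^{-1}$,
which has a finite classifying space. Thus $\Gamma$ satisfies all the
hypotheses of \cite{A2}, and $n_2=3$.

In a finite-dimensional representation $a$ is conjugate to $a^2$, so squaring
permutes the eigenvalues of $a$. Hence $-1$ is not an eigenvalue, since
otherwise $1$ and $-1$ would be two eigenvalues with the same square. The
operator $u=s+t=s(1+a)$ is therefore invertible, and $su=1+st=ut$. It follows
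that $s\approx t$, and $r_2=2$.
\end{example}

\section{The contribution to $K$-theory}

For a CW complex $Z$, its $\Z/2$-graded $p$-adic $K$-theory is
$K_p^*(Z)=\varprojlim K^*(Z_\alpha)\otimes\Z_p$, where $Z_\alpha$ runs over
the finite subcomplexes. Inverse limits of compact groups are exact, so this
is a cohomology theory, and it takes disjoint unions to products. Tensor
products of these groups with $\C_p$ are taken over $\Z_p$. For $\gamma\in T$
with centralizer $C(\gamma)$, put $C'(\gamma)=C(\gamma)\cap\Gamma'$ and
$H_\gamma=C(\gamma)/C'(\gamma)\subseteq G$. Sums over $(\gamma)$ run over the
conjugacy classes in $T$.

\begin{theorem}\label{main}
Suppose that $\operatorname{vcd}\Gamma<\infty$ and $n_p<\infty$. There is an
isomorphism of rings
\[
K_p^*(B\Gamma)\otimes\C_p\;\cong\;
\bigoplus_{(\gamma)}K_p^*(BC'(\gamma))^{H_\gamma}\otimes\C_p .
\]
It gives an exact sequence
\[
0\longrightarrow I_p\longrightarrow K_p^*(B\Gamma)\otimes\C_p
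\xrightarrow{\ \varphi_p\ }\overline R_{\FF(p)}(\Gamma)\otimes\C_p
\longrightarrow0
\]
in which $\varphi_p$ is a ring homomorphism and
$I_p\cong\bigoplus_{(\gamma)}
\widetilde K_p^*(BC'(\gamma))^{H_\gamma}\otimes\C_p$.
\end{theorem}

\begin{corollary}\label{printed}
There is a surjection of rings
$K_p^*(B\Gamma)\otimes\C_p\to R_{\FF(p)}(\Gamma)\otimes\C_p$ with kernel
isomorphic to $I_p\oplus\C_p^{\,n_p-r_p}$. If $r_p=n_p$, as asserted in
\cite[\S1]{A2}, this is \cite[Theorem 2.1]{A2} exactly as printed. If
$r_p<n_p$ and $\dim I_p<\infty$, no sequence of the printed form exists.
\end{corollary}

\begin{proof}
Choose one conjugacy class in each $\approx$-class, follow $\varphi_p$ by
restriction to the chosen classes, and use Proposition~\ref{rings}. The last
assertion is a count of dimensions.
\end{proof}

\begin{corollary}
Suppose that each $C'(\gamma)$ has finitely generated integral homology. Then
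$\varphi_p$ is an isomorphism if and only if
$\widetilde H^*(BC(\gamma);\Q)=0$ for all $\gamma\in T$.
\end{corollary}

\begin{proof}
The Chern character identifies the summand of $I_p$ at $\gamma$ with
$\widetilde H^*(BC'(\gamma);\C_p)^{H_\gamma}
=\widetilde H^*(BC(\gamma);\C_p)$.
\end{proof}

\begin{example}\label{ex2}
For the group of Example~\ref{ex1}, the space
$I_2\cong\widetilde K_2^*(B\Gamma')^G\otimes\C_2$ has finite dimension $d$.
Then $K_2^*(B\Gamma)\otimes\C_2$ has dimension $d+3$, whereas the printed
sequence would give $d+2$.
\end{example}

We turn to the proof of Theorem~\ref{main}. Write
$h(Z)=K_p^*(Z)\otimes\C_p$. For a finite group $S$, let $S_p$ be its set of
elements of $p$-power order, and let $\Cl(S)=R(S)\otimes\C_p$ be its ring of
class functions. These act on $h(BS)$ through the vector bundles associated
with representations.

\begin{lemma}\label{cyclic}
Let $A$ be a finite cyclic group and $Z$ a CW complex. The products
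$f\times z$, with $f\in\Cl(A)$ and $z\in h(Z)$, span $h(BA\times Z)$. Sending
$f\times z$ to the function $u\mapsto f(u)z$ defines a ring isomorphism
$h(BA\times Z)\cong\Map(A_p,h(Z))$.
\end{lemma}

\begin{proof}
Let $n=|A|$ and $q=|A_p|$. The space $BA$ is the circle bundle of $L^n$,
where $L$ is the Hopf bundle on $\C P^\infty$, and $L$ pulls back to a
faithful character of $A$. In $K_p^*(\C P^\infty)=\Z_p[[x]]$, with $x=L-1$,
the Euler class $L^n-1$ is not a zero divisor. The Gysin sequence gives
\[
K_p^*(BA)=\Z_p[[x]]/(L^n-1)=\Z_p[L]/(L^q-1).
\]
The second equality holds because $(L^n-1)/(L^q-1)$ has the unit $n/q$ as
constant term, and $L^q-1$ is a monic polynomial congruent to $x^q$ modulo
$p$ (Weierstrass division). Hence $h(BA)=\Map(A_p,\C_p)$. Since $K_p^*(BA)$
is free of finite rank, the cross product
$K_p^*(BA)\otimes_{\Z_p}K_p^*(Z)\to K_p^*(BA\times Z)$ is a map of cohomology
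theories in $Z$, both taking disjoint unions to products. It is bijective for
a point, and so for all $Z$.
\end{proof}

Now let $Y$ be a finite-dimensional $G$-CW complex, with any number of cells.
For $S\le G$ put $Y_S=(EG\times Y)/S$, so that $h(Y_S)$ is a
$\Cl(S)$-algebra. Translation by $a\in G$ gives isomorphisms
$h(Y_S)\to h(Y_{aSa^{-1}})$ and $h(Y^g)\to h(Y^{aga^{-1}})$, written
$z\mapsto az$. The first is the identity when $S=G$.

For $U\le S$, the finite covering $Y_U\to Y_S$ has a pullback $\res$ and a
transfer $\tr$. The transfer sends a vector bundle to its direct image, the
direct sum of its fibres over the sheets. (Apply this over finite
subcomplexes and their products with $S^1$, and pass to the limit.) On
bundles it is immediate that transfers commute with pullbacks, that they are
additive over the components of a covering, and that
\begin{equation}\label{proj}
\tr(f\cdot\res x)=(\Ind_U^Sf)\,x,\qquad f'\tr(z)=\tr(f'|_U\cdot z)
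\end{equation}
for $f\in\Cl(U)$, $f'\in\Cl(S)$, $x\in h(Y_S)$ and $z\in h(Y_U)$.

For $g\in S_p$ we have $B\langle g\rangle\times Y^g
=(Y^g)_{\langle g\rangle}$. Restricting to this space and evaluating at $g$
by Lemma~\ref{cyclic} defines a ring homomorphism
\[
\chi_g\colon h(Y_S)\longrightarrow h(Y^g).
\]
By construction it is unchanged by restriction to a subgroup containing $g$,
and it satisfies $\chi_g(fx)=f(g)\chi_g(x)$ and
$\chi_{aga^{-1}}(ax)=a\chi_g(x)$. For any $g\in G$, let
$e_g\in\Cl(\langle g\rangle)$ be the characteristic function of $\{g\}$. This
idempotent vanishes on every proper subgroup of $\langle g\rangle$.

\begin{lemma}\label{local}
If $g\in G_p$, then $\chi_g$ maps $e_g\,h(Y_{\langle g\rangle})$
isomorphically onto $h(Y^g)$. If $g\notin G_p$, then
$e_g\,h(Y_{\langle g\rangle})=0$.
\end{lemma}

\begin{proof}
Put $A=\langle g\rangle$. We obtain $Y$ from $Y^g$ in finitely many stages,
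by attaching the remaining $m$-cells at stage $m$. These cells have proper
stabilizers $U<A$. Up to a shift in degree, the relative group of a stage is
therefore a finite sum $\bigoplus_{U<A}h(BU\times J_U)$ with each $J_U$
discrete, and $\Cl(A)$ acts on the $U$-summand through $\Cl(U)$. So $e_g$
kills this group. Multiplication by an idempotent preserves exactness, whence
$e_g\,h(Y_A)\cong e_g\,h(BA\times Y^g)$. Now apply Lemma~\ref{cyclic}.
\end{proof}

\begin{proposition}\label{fixed}
The maps $\chi_g$ define an isomorphism of rings
\[
\chi\colon h(Y_G)\longrightarrow\Bigl(\bigoplus_{g\in G_p}h(Y^g)\Bigr)^G .
\]
\end{proposition}

\begin{proof}
The value of $\Ind_{\langle g\rangle}^Ge_g$ at $k$ is
$|\langle g\rangle|^{-1}\,\#\{a\in G:a^{-1}ka=g\}$. Summing over $g$ gives
Artin's formula
\begin{equation}\label{artin}
1=\sum_{g\in G}\frac1{[G:\langle g\rangle]}\Ind_{\langle g\rangle}^Ge_g .
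\end{equation}

\emph{Injectivity.} By \eqref{proj} and \eqref{artin}, every $x\in h(Y_G)$
equals $\sum_g[G:\langle g\rangle]^{-1}\tr(e_g\res x)$. If $\chi(x)=0$, then
each $e_g\res x$ vanishes by Lemma~\ref{local}, and so $x=0$.

\emph{Surjectivity.} Let $y=(y_g)$ be invariant. For $g\in G_p$ and
$A=\langle g\rangle$, Lemma~\ref{local} provides $x_g\in e_g\,h(Y_A)$ with
$\chi_g(x_g)=y_g$. Note that $\chi_u(x_g)=e_g(u)\chi_u(x_g)=0$ for $u\neq g$
in $A$. Let $k\in G_p$ and $D=\langle k\rangle$. The covering $Y_A\to Y_G$
pulls back over $Y_D$ to $\coprod_{DaA}Y_{D\cap aAa^{-1}}$, so
\[
\res_D^G\tr_A^Gx_g=\sum_{DaA}\tr_{D\cap aAa^{-1}}^D\res(ax_g).
\]
By \eqref{proj}, a transfer from a proper subgroup of $D$ is killed by $e_k$,
and hence by $\chi_k$. The other terms are indexed by the cosets $aA$ with
$a^{-1}ka\in A$. Such a term contributes $a\chi_{a^{-1}ka}(x_g)$, which is
$ay_g=y_k$ if $a^{-1}ka=g$ and zero otherwise. Thus
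\[
\chi_k(\tr_A^Gx_g)=(\Ind_A^Ge_g)(k)\,y_k .
\]
Evaluate \eqref{artin} at $k$, where only the terms with $g\in G_p$ are
nonzero. We find that
$\chi\bigl(\sum_{g\in G_p}[G:\langle g\rangle]^{-1}\tr x_g\bigr)=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Serre's construction (\cite{S}, \cite[\S VIII.11]{B}) there is a
finite-dimensional $\Gamma$-CW complex $X$ with finite stabilizers such that
$X^S$ is contractible for every finite subgroup $S$. (One takes
$X=\Map_{\Gamma'}(\Gamma,E)$, where $E$ is a finite-dimensional contractible
free $\Gamma'$-complex. Then $X^S=\Map_{\Gamma'}(\Gamma/S,E)$ is a finite
product of copies of $E$.) Put $Y=X/\Gamma'$. Since $\Gamma$ acts freely on
the contractible space $EG\times X$, the space $Y_G=(EG\times X)/\Gamma$ is a
model for $B\Gamma$.

The group $\Gamma'$ acts freely on $X$. So the stabilizer in $\Gamma$ of a
point of $X$ maps isomorphically onto the stabilizer in $G$ of its image in
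$Y$. Consequently, as $G$-spaces,
\[
\coprod_{g\in G_p}Y^g=\Bigl(\coprod_{\gamma\in T}X^\gamma\Bigr)\Big/\Gamma'
=\coprod_{(\gamma)}G\times_{H_\gamma}\bigl(X^\gamma/C'(\gamma)\bigr).
\]
Each $X^\gamma/C'(\gamma)$ is a model for $BC'(\gamma)$, and the last union is
finite. Proposition~\ref{fixed} now gives the ring isomorphism
$h(B\Gamma)\cong\bigoplus_{(\gamma)}h(BC'(\gamma))^{H_\gamma}$.

Define $\varphi_p$ by restricting each summand to a point. This is a
surjection of rings onto $\bigoplus_{(\gamma)}\C_p$, which is
$\overline R_{\FF(p)}(\Gamma)\otimes\C_p$ by Proposition~\ref{rings}, and its
kernel is the stated sum of reduced groups. Explicitly,
$\varphi_p(x)(\gamma)$ is the value at $\gamma$ of the restriction of $x$ to
$B\langle\gamma\rangle$. In particular $\varphi_p$ does not depend on
$\Gamma'$, and it sends the bundle associated with a representation of
$\Gamma$ to the character of that representation.
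\end{proof}

\end{document}
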